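\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\K}{\mathbb{K}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\case}[1]{\smallskip\noindent\textsc{Case #1.}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\numberwithin{table}{section}

\begin{document}

\title[Alternating and classical binary groups]{Binary permutation groups: short proofs for alternating groups and for subspace actions}
\author{Claude}
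\date{Autonomous unpublished manuscript}

\begin{abstract}
Gill and Spiga proved Cherlin's conjecture for primitive groups with alternating socle and for the $\mathcal{C}_1$-actions of classical groups. We give short proofs of both theorems. The proofs use no computer calculation, no fixed point ratios, and neither the O'Nan--Scott theorem nor the classification of finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}

Cherlin \cite{cherlin1} proposed a list of the finite primitive binary permutation groups (the definition is recalled in \S\ref{s: background}). His work \cite{cherlin2} and that of Wiscons \cite{wiscons} left the following statement to be proved.

\begin{conj}\label{conj}
The only binary almost simple primitive group on a finite set $\Omega$ is $\Sym(\Omega)$.
\end{conj}

The proof was completed by Gill, Liebeck and Spiga \cite{gls}. We are concerned with two cases settled earlier by Gill and Spiga, the main theorems of \cite{gs}.

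\begin{thma}
If $G$ is a binary almost simple primitive group on $\Omega$ with socle $\Alt(n)$, $n\ge5$, then $G=\Sym(\Omega)$.
\end{thma}

\begin{thmb}
Suppose that a finite almost simple classical group $G$ is binary on the set $\Omega$ of cosets of a maximal subgroup $M$ in the Aschbacher family $\mathcal{C}_1$. Then $G\cong\mathrm{P\Gamma L}_2(4)\cong\Sym(5)$, $|\Omega|=5$ and $M\cong\Sym(4)$.
\end{thmb}

As in \cite{gs}, the family $\mathcal{C}_1$ is that of Kleidman and Liebeck \cite{kl}; it is described in \S\ref{s: classical}. (The group $\mathrm{P\Gamma L}_2(4)$ appears as $\PGL_2(4)$ in the preprint \cite{gs}.)

\subsection{Earlier work, and what is new}
Gill and Spiga look for subsets of $\Omega$ on which $G$ induces a small $2$-transitive group. For Theorem~A they go through the O'Nan--Scott types, using bounds on fixed point ratios that depend on the classification, as well as Walter's theorem on abelian Sylow $2$-subgroups. Both of their proofs rely on a computer for a number of small groups. Gill and Guillot \cite{gg1} have since found all binary actions of $\Alt(n)$, but their theorem does not cover $\Sym(n)$. For subgroups of $\mathrm{P\Gamma L}_n(q)$ acting on subspaces, much more precise results are in \cite{fkr}.

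Our main tool for Theorem~A is Lemma~\ref{l: invert}. It starts from the fixed sets of three elements $x,y,xy$ with as many fixed points as possible. That idea is taken from \cite{gg1}, which builds on \cite{ghs} and treats commuting $x$ and $y$; the criterion for TI-subgroups in \cite[Lemma~2.3]{gg2} is also close. The new step is to maximize over a subgroup of index at most $2$, and to extract an involution inverting both $x$ and $y$. This treats all primitive subgroups of $\Alt(n)$ and $\Sym(n)$ together, looking only at the cycles of one element.

For Theorem~B we use unipotent elements, as \cite{gs} does. However, we mostly replace $2$-transitivity by a linear dependence among members of $\Omega$, which is available even over the smallest fields.

\subsection{Structure}
Three general lemmas are proved in \S\ref{s: background}, Theorem~A in \S\ref{s: alternating}, and Theorem~B in \S\ref{s: classical}. No result about binary groups is assumed. We quote only Jordan's theorems on elements of small support, the maximal subgroups of the groups with socle $\Alt(n)$ for $n\le8$, and basic classical geometry \cite{taylor}.

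\section{Background lemmas}\label{s: background}

Let $\Omega$ be a finite set and let $G\le\Sym(\Omega)$ act on the right. The group $G$ is \emph{binary} if the following holds for all $\ell\ge2$ and all $I,J\in\Omega^\ell$: whenever each pair $(I_i,I_j)$ can be mapped to $(J_i,J_j)$ by an element of $G$, some element of $G$ maps $I$ to $J$. We write $\Fix(x)$ for the set of points of $\Omega$ fixed by $x$.

\emph{Throughout this section $G$ is binary.} The first two lemmas just unwind the definition; the second is the starting point of \cite{gs}.

\begin{lem}\label{l: glue}
If $x_1,\dots,x_r\in G$ agree on a subset $\Gamma$ of $\Omega$, then some $g\in G$ agrees with them on $\Gamma$ and fixes every point of $F=\Fix(x_1)\cup\dots\cup\Fix(x_r)$.
\end{lem}

\begin{proof}
Let $I$ list the points of $F$ and then those of $\Gamma$. Obtain $J$ by applying $x_1$ to the second part of the list. Two entries from $F$ are matched by the identity, two from $\Gamma$ by $x_1$, and one from $\Fix(x_i)$ together with one from $\Gamma$ by $x_i$. Take $g$ with $I^g=J$.
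\end{proof}

\begin{lem}\label{l: 2trans}
If the setwise stabilizer of $\Lambda\subseteq\Omega$ is $2$-transitive on $\Lambda$, then it induces $\Sym(\Lambda)$.
\end{lem}

\begin{proof}
Apply the definition to any two orderings of $\Lambda$.
\end{proof}

\begin{lem}\label{l: invert}
Let $T\ne1$ be a subgroup of index at most $2$ in $G$, and let $m$ be the largest number of fixed points of a non-identity element of $T$. Suppose that $x,y\in T$, that each of $x,y,xy$ fixes exactly $m$ points, and that $\Fix(x)\ne\Fix(y)$. Then there is an involution $s\in G\setminus T$ that fixes $\Fix(x)$ pointwise, inverts $x$ and $y$, and centralizes $C_G(\langle x,y\rangle)$.
\end{lem}

\begin{proof}
A point fixed by two of $x,y,xy$ is fixed by the third. So the three $m$-sets $\Fix(x)$, $\Fix(y)$, $\Fix(xy)$ are pairwise distinct, and
\begin{equation}\tag{$*$}
\text{an element of $T$ that fixes two of these sets pointwise is trivial.}
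\end{equation}
The elements $x$ and $y^{-1}$ agree on $\Fix(xy)$. By Lemma~\ref{l: glue}, some $s\in G$ agrees with them there and fixes $\Fix(x)\cup\Fix(y)$ pointwise. Each of $s$, $xs^{-1}$, $sy$ then fixes two of the three sets pointwise. Squares lie in $T$, so $(*)$ gives $s^2=(xs)^2=(sy)^2=1$. Thus $s$ inverts $x$ and $y$. If $s$ were in $T$, then $(*)$ would give $s=xs^{-1}=1$, whereas $x\ne1$. Finally, if $c\in G$ commutes with $x$ and $y$, then $c$ preserves $\Fix(x)$ and $\Fix(y)$, so $(*)$ applies to the commutator $[s,c]\in T$.
\end{proof}

\section{Alternating socle}\label{s: alternating}

We call $1,\dots,n$ \emph{letters}, to distinguish them from the points of $\Omega$. A non-identity element of $\Sym(n)$ is \emph{small} if it moves at most five letters.

\begin{prop}\label{p: small}
Let $G$ be $\Alt(n)$ or $\Sym(n)$, $n\ge7$, in a faithful binary action on $\Omega$. If some non-identity element of $\Alt(n)$ fixes a point of $\Omega$, then so does some small element of $G$.
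\end{prop}

We first deduce Theorem~A. We use the following theorems of Jordan \cite[\S3.3]{dm}: a primitive group of degree $n\ge9$ that contains a transposition, a $3$-cycle, a double transposition or a $5$-cycle contains $\Alt(n)$. Every small element has a power of one of these four kinds.

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{l: 2trans} it is enough to show that $G$ is $2$-transitive on $\Omega$. Suppose that it is not, and let $M$ be a point stabilizer.

\case{1} $G\le\Sym(n)$ and $M$ is primitive on the letters.

For $n\le8$, the only such actions that are not $2$-transitive have $(G,M)=(\Sym(7),\AGL_1(7))$ or $(\Sym(8),\PGL_2(7))$; see \cite{atlas}. Neither of these groups $M$ contains a small element. By Jordan's theorems the same is true when $n\ge9$. Since $|M|>2$, we have $M\cap\Alt(n)\ne1$, and Proposition~\ref{p: small} is contradicted.

\smallskip
For the other cases we use Table~\ref{t: triples}. In each column $x$ and $y$ are even, $x$ fixes $\alpha$, $y$ fixes $\beta$, and $\gamma^x=\gamma^y=\delta$. So Lemma~\ref{l: glue} gives $g\in G$ with $(\alpha,\beta,\gamma)^g=(\alpha,\beta,\delta)$.

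\begin{table}[ht]
\centering
\begin{tabular}{cccccc}
\toprule
 & $k$-subsets & \multicolumn{3}{c}{partitions into parts of size $k$} & involutions\\
 & $k\ge2$ & $k=2$ & $k=3$ & $k\ge4$ & of $\Alt(6)$\\
\midrule
$x$ & $(12)(34)$ & $(12)(34)$ & $(23)(46)$ & $(12)(34)$ & $(12)(34)$\\
$y$ & $(13)(24)$ & $(12)(56)$ & $(14)(56)$ & $(13)(24)$ & $(13)(24)$\\
\midrule
$\alpha$ & $12R$ & $13|24|56$ & $123|456$ & $1256R\,|\,3478R'$ & $(12)(56)$\\
$\beta$  & $13R$ & $15|26|34$ & $124|356$ & $1357R\,|\,2468R'$ & $(13)(56)$\\
$\gamma$ & $14R$ & $12|35|46$ & $125|346$ & $1458R\,|\,2367R'$ & $(14)(56)$\\
$\delta$ & $23R$ & $12|45|36$ & $135|246$ & $2358R\,|\,1467R'$ & $(23)(56)$\\
\bottomrule
\end{tabular}
\medskip
\caption{Here $R$ and $R'$ are disjoint sets of further letters, of the size required. The four partitions in a column have the same undisplayed parts.}\label{t: triples}
\end{table}

\case{2} $G\le\Sym(n)$ and $M$ is not primitive on the letters.

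As $M$ is maximal, $\Omega$ is the set of $k$-subsets with $2\le k\le n/2$, or the set of partitions into parts of size $k$ with $1<k<n$. In each case $g$ cannot exist. For subsets, $\gamma$ contains $\alpha\cap\beta$ and $\delta$ does not. (These actions are analysed fully in \cite{cherlin2,cms}.) For partitions with $k=2$, the graph with edge set $\alpha\cup\beta\cup\gamma$ contains the triangle $135$, while $\alpha\cup\beta\cup\delta$ is bipartite. For $k\ge3$, the common refinement of $\alpha,\beta,\gamma$ cuts the displayed letters into at most five parts, while that of $\alpha,\beta,\delta$ cuts them into six ($k=3$) or eight ($k\ge4$).

\case{3} $n=6$ and $G\not\le\Sym(6)$.

By \cite{atlas}, $\Omega$ is the set of $45$ involutions or of $36$ Sylow $5$-subgroups of $\Alt(6)$, with $G$ acting by conjugation. For involutions, $\langle\alpha,\beta\rangle$ contains $\delta$ but not $\gamma$, so again $g$ cannot exist. In the other action, a subgroup $\Alt(5)$ is $2$-transitive on its six Sylow $5$-subgroups. An element permuting these normalizes $\Alt(5)$, so at most $|\Aut(\Alt(5))|=120$ permutations are induced. This contradicts Lemma~\ref{l: 2trans}.
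\end{proof}

\subsection{Proof of Proposition~\ref{p: small}}
Suppose that no small element of $G$ fixes a point. Put $T=\Alt(n)$ and define $m$ as in Lemma~\ref{l: invert}; by hypothesis $m>0$. Choose $x\in T$ with $m$ fixed points. Passing to a power, we may assume that $x$ has prime order $p$.

Some odd permutation normalizes $\langle x\rangle$: take a $2$-cycle of $x$ if $p=2$, and otherwise an involution exchanging two $p$-cycles of $x$ or, if there is only one, a suitable $(p-1)$-cycle. Hence every permutation with the cycle type of $x$ generates a $T$-conjugate of $\langle x\rangle$, and so fixes exactly $m$ points.

\case{1} $p$ is odd.

Number the letters and define $y$ as below, where $x'$ is the restriction of $x$ to the letters not shown. For $p=3$ use the second row if $x$ fixes a letter, and the third row otherwise. (The two $p$-cycles in the first row are used in \cite{gs} for the stabilizer $\AGL_1(p)\cap\Alt(p)$.)
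\[
\begin{array}{llll}
\toprule
x & y & xy & x^{-1}y\\
\midrule
(1\,2\cdots p)x',\ p\ge5 & (2\,3\,1\,4\,5\cdots p)x' & (1\,3\cdots p\ 4\,6\cdots p{-}1\ 2)x'^2 & (1\,2\,4)\\
(1\,2\,3)(4)x' & (2\,4\,3)(1)x' & (1\,4\,3)(2)x'^2 & (1\,2)(3\,4)\\
(1\,2\,3)(4\,5\,6)x' & (4\,2\,3)(1\,5\,6)x' & (1\,3\,5)(2\,4\,6)x'^2 & (1\,4)(2\,5)\\
\bottomrule
\end{array}
\]
In each row $x,y,xy$ have the same cycle type. Since $x^{-1}y$ is small, $\Fix(x)$ and $\Fix(y)$ are disjoint. Let $s$ be given by Lemma~\ref{l: invert}. The element $x'\in T$ commutes with $x$ and $y$, hence with $s$. So $s$ preserves the support of $x'$ and, as it inverts $x$, it also inverts $x'$. Since $x'$ has odd order, $x'=1$.

Now $x$ is not small and $n\ge7$, so we are in the first row with $p\ge7$. The element $sx$ inverts $x$, and
\[
(x^{-1}y)^{sx}=(xy^{-1})^x=y^{-1}x,
\]
so it also inverts $(1\,2\,4)$. Thus $sx$ induces a reflection of the regular $p$-gon $1,2,\dots,p$ that preserves the triangle $\{1,2,4\}$. But this triangle is scalene, since it cuts off arcs of lengths $1$, $2$ and $p-3\ge4$. This is a contradiction.

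\case{2} $p=2$.

As $x$ is even, it moves $4r$ letters for some $r$. On these letters write
\[
x=(1\,2)(3\,4)\,(5\,6)(7\,8)\cdots,\qquad y=(1\,3)(2\,4)\,(5\,7)(6\,8)\cdots.
\]
The product of $y$ and $y^{(1\,2)}$ is the small element $(1\,2)(3\,4)$, so their fixed sets are disjoint. After exchanging the names of the letters $1$ and $2$ if necessary, we therefore have $\Fix(x)\ne\Fix(y)$. Again $x,y,xy$ have the same cycle type, and Lemma~\ref{l: invert} gives an odd involution $s$. In particular $G=\Sym(n)$.

Let $K$ be the four-group $\langle x,y\rangle$. Then $s$ lies in the centre of
\[
C_G(K)\cong(K\wr\Sym(r))\times\Sym(n-4r),
\]
which is $K\times Z(\Sym(n-4r))$. Since $s$ is odd, $n-4r=2$ and $s=v\tau$, where $v\in K$ and $\tau=(n{-}1\ n)$. Now $s$ fixes $\Fix(x)$ pointwise. So does $s^{(1\,2)}$, because $(1\,2)$ commutes with $x$. If $v\in\{1,x\}$, it follows that $\tau$ has a fixed point. If $v\in\{y,xy\}$, then $s\,s^{(1\,2)}=(1\,2)(3\,4)$ has one. Both elements are small, a final contradiction.\qed

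\section{Classical socle}\label{s: classical}

Let $G$, $M$ and $\Omega$ be as in Theorem~B, except that $G$ is not yet assumed to be binary. We postpone the socle $\Sp_4(2)'\cong\Alt(6)$ to \S\ref{s: proofB}. With the conventions of \cite{gs,kl}, the socle is then $S/Z(S)$, where $S$ is $\SL_n(q)$ with $n\ge2$, $\SU_n(q)$ with $n\ge3$, $\Sp_n(q)$ with $n\ge4$, or $\Omega^\varepsilon_n(q)$ with $n\ge7$ (and $q$ odd if $n$ is odd). The natural module $V$ is defined over $\K=\mathbb{F}_{q^2}$ in the unitary case and over $\K=\mathbb{F}_q$ otherwise.

The elements of $G$ are induced by semilinear maps of $V$ or, in the linear case, possibly by correlations. The family $\mathcal{C}_1$ of \cite{kl} excludes groups involving triality or a graph automorphism of $\Sp_4(2^f)$. By its definition \cite[\S4.1]{kl}, $\Omega$ is the $G$-orbit of one of the following, where $k=\dim W\ge1$.
\begin{itemize}
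\item[(L)] For linear $S$: a subspace $W$, where by duality we take $k\le n/2$; or a pair $\{W,W'\}$ with $\dim W'=n-k>k$ and either $W<W'$ or $V=W\oplus W'$.
\item[(P)] For the other groups: a totally singular subspace $W$.
\item[(N)] For the other groups: a non-degenerate subspace $W$ with $k\le n/2$, equality occurring only for orthogonal $S$; or a non-singular $1$-space $W$, with $S$ orthogonal and $q$ even.
\end{itemize}
When a subspace $U$ has been fixed, $[a]$ and $[a,b]$ stand for $U+\langle a\rangle$ and $U+\langle a,b\rangle$.

\subsection{The method}
In this subsection $S$ is not linear. The form $(\,,\,)$ is linear in its first variable, and ``singular'' means isotropic for symplectic and unitary forms. Put $d=3$ if $S$ is orthogonal and $d=2$ otherwise. We need two standard facts; see \cite{taylor}.
\begin{itemize}
\item[(F1)] Let $u\ne0$ be singular, and let $\varphi$ be a linear functional on $u^\perp$ with $\varphi(u)=0$. Then some element of $S$ acts on $u^\perp$ as $w\mapsto w+\varphi(w)u$.
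\item[(F2)] The singular $1$-spaces of a non-degenerate subspace $Z$ with $\dim Z\ge d$ are linearly dependent.
\end{itemize}
The elements in (F1) are the Eichler transformations, which form the unipotent radical of $S_{\langle u\rangle}$. For (F2), a symplectic or unitary hyperbolic line has $q+1\ge3$ singular $1$-spaces. An orthogonal $Z$ contains a non-degenerate $3$-space with $q+1\ge4$ of them if $q$ is odd, and a non-degenerate $4$-space with at least $q^2+1\ge5$ of them if $q$ is even.

\begin{lem}\label{l: dep}
Let $H$ be a hyperbolic line and let $U\le H^\perp$ have dimension $k-1$. Suppose that the members of $\Omega$ between $U$ and $H^\perp$, viewed as $1$-spaces of $H^\perp/U$, are linearly dependent. Then $G$ is not binary.
\end{lem}

\begin{proof}
Among these members choose distinct $[v],\alpha_1,\dots,\alpha_r$ with $[v]\le\alpha_1+\dots+\alpha_r$. Let $u\in H$ be singular and non-zero. As $u\notin H^\perp$, we have $v\notin\alpha_i+\langle u\rangle$. So some functional $\varphi$ vanishes on $\alpha_i+\langle u\rangle$ and has $\varphi(v)=1$, and (F1) gives $x_i\in S$ fixing $\alpha_i$ and mapping $[v]$ to $[v+u]$. If $G$ is binary, then by Lemma~\ref{l: glue} one element of $G$ does this for all $i$. Then $[v+u]\le\alpha_1+\dots+\alpha_r\le H^\perp$, which is false.
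\end{proof}

\subsection{The three types of action}

\begin{prop}\label{p: L}
In type {\rm(L)} with $n\ge3$, the group $G$ is not binary.
\end{prop}

\begin{proof}
Here $k\le n-2$, so we can choose $U$ of dimension $k-1$ and vectors $a,b,u$ independent modulo $U$. Let $x$ and $y$ be transvections with centre $\langle u\rangle$ that fix $U$ pointwise and satisfy
\[
x\colon a\mapsto a,\ b\mapsto b+u,\qquad y\colon a\mapsto a+u,\ b\mapsto b.
\]
Let $\alpha,\beta,\gamma$ be $[a],[b],[a+b]$. If $\Omega$ consists of pairs, complete each of the three to a member of $\Omega$ by an $(n-k)$-space containing $u$; such spaces are fixed by $x$ and $y$. Then $y$ fixes $\beta$ and $\gamma^x=\gamma^y$. Also $x$ fixes $\alpha$ and, since it commutes with $y$, it fixes $\alpha^y$.

If $G$ is binary, then by Lemma~\ref{l: glue} some $g\in G$ fixes $\alpha,\alpha^y,\beta$ and maps $\gamma$ to $\gamma^x$. In the case of pairs, $g$ fixes the $(n-k)$-space common to $\alpha$ and $\alpha^y$, and so preserves dimensions. In every case, then, $g$ fixes $[a]$ and $[b]$ and maps $[a+b]$ to $[a+b+u]$. But a collineation or correlation fixing $[a]$ and $[b]$ preserves the set of subspaces between $[a]\cap[b]$ and $[a]+[b]$. This set contains $[a+b]$ and not $[a+b+u]$.
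\end{proof}

\begin{prop}\label{p: P}
In type {\rm(P)} with $S\ne\SU_3(q)$, the group $G$ is not binary.
\end{prop}

\begin{proof}
Write $W=\langle e_1,\dots,e_k\rangle$ and $V=\langle e_1,f_1\rangle\perp\dots\perp\langle e_k,f_k\rangle\perp Z$, where each $e_i,f_i$ is a hyperbolic pair. If $\dim Z<d$, then $k\ge2$; moreover $k\ge3$ if $S$ is orthogonal or $\Sp_n(2)$. So the following cases are exhaustive.

\case{1} $\dim Z\ge d$.

Take $H=\langle e_1,f_1\rangle$ and $U=\langle e_2,\dots,e_k\rangle$. As $k<n/2$, the group $S$ is transitive on totally singular $k$-spaces. So $[z]\in\Omega$ for every non-zero singular $z\in Z$. Apply (F2) and Lemma~\ref{l: dep}.

\case{2} $k\ge3$, and $S$ is orthogonal or $\Sp_n(2)$.

Let $Y=\langle e_1,e_2,e_3,f_1,f_2,f_3\rangle$. The group $S$ contains a subgroup $\Omega_6^+(q)$ acting naturally on $Y$, with $\langle e_1,e_2,e_3\rangle$ totally singular, and trivially on $Y^\perp$. The Klein correspondence \cite[Chapter~12]{taylor} identifies the orbit $\Lambda$ of $W$ under this subgroup with the points of projective $3$-space, permuted $2$-transitively by $\PSL_4(q)$. Three distinct members of $\Lambda$ meet in dimension $k-2$ if the corresponding points are collinear, and in dimension $k-3$ otherwise. So $G$ does not induce $\Sym(\Lambda)$, and Lemma~\ref{l: 2trans} applies.

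\case{3} $k\ge2$, and $S$ is unitary, or symplectic with $q\ge3$.

Take $U=\langle e_3,\dots,e_k\rangle$. Fix a non-zero $c\in\K$, with $c+c^q=0$ if $S$ is unitary. For $t\in\K$ put $t'=t$ if $S$ is symplectic and $t'=-t^q$ if $S$ is unitary. Put
\[
a_t=f_1+te_2,\qquad b_t=f_2+t'e_1 .
\]
Then $[a_t,b_t]$ is totally singular, and so lies in $\Omega$. The transvection $w\mapsto w+c(w,a_t)a_t$ lies in $S$, fixes $[a_t,b_t]$, and maps $W=[e_1,e_2]$ to $\delta=[e_1+cf_1,e_2]$. If $G$ is binary, Lemma~\ref{l: glue} gives $g\in G$ that maps $W$ to $\delta$ and fixes every $[a_t,b_t]$. Then $g$ fixes their intersection $U$, and preserves the span $P$ in $\bigwedge^2(V/U)$ of the vectors
\[
a_t\wedge b_t=f_1\wedge f_2+t\,e_2\wedge f_2+t'f_1\wedge e_1+tt'\,e_2\wedge e_1\qquad(t\in\K).
\]
The right side is a polynomial in $t$ of degree $2$ or $q+1$ respectively, which is less than $|\K|$. A functional vanishing on $P$ therefore vanishes on its leading coefficient. Hence $e_1\wedge e_2\in P$. Applying $g$ gives $(e_1+cf_1)\wedge e_2\in P$. This is impossible, since $f_1\wedge e_2$ occurs in no $a_t\wedge b_t$.
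\end{proof}

\begin{prop}\label{p: N}
In type {\rm(N)}, the group $G$ is not binary.
\end{prop}

\begin{proof}
If $W$ has no non-zero singular vector, then either $S$ is orthogonal and $k\le2$, or $S$ is unitary and $k=1$. So there are three cases.

\case{1} $W$ contains a singular vector $e\ne0$.

Choose $f\in W$ with $(e,f)=1$, and take $U=W\cap e^\perp$. As $k\ge2$, the dimension of $W^\perp$ is at least $3$ in the unitary case and at least $4$ otherwise. So $W^\perp=H\perp Z$ with $H$ a hyperbolic line and $|Z|\ge4$. For $z\in Z$ we have
\[
[f+z]^\perp=\{w-(w,z)e\mid w\in W^\perp\},
\]
which is an $S$-image of $W^\perp$ by (F1). Hence $[f+z]\in\Omega$. This gives $|Z|$ distinct $1$-spaces of $H^\perp/U$, a space of dimension $\dim Z+1<|Z|$. Apply Lemma~\ref{l: dep}.

\case{2} $S$ is orthogonal and $k\le2$.

Write $W=U\oplus\langle v\rangle$, and let $L$ be a non-degenerate $2$-space containing $W$. As $n\ge7$, we have $L^\perp=H\perp Z$ with $H$ a hyperbolic line and $\dim Z\ge3$. By (F2) there are distinct, linearly dependent singular $1$-spaces $\langle z_1\rangle,\dots,\langle z_r\rangle$ in $Z$. By (F1) with $u=z_i$, each $[v+z_i]$ lies in $\Omega$. The $r+1$ distinct members $[v],[v+z_1],\dots,[v+z_r]$ span a subspace of $H^\perp/U$ of dimension at most $r$. Apply Lemma~\ref{l: dep}.

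\case{3} $S$ is unitary and $k=1$.

Here $\Omega$ consists of all non-singular $1$-spaces. Let $v_1,\dots,v_n$ be an orthonormal basis. For each $\lambda$ with $\lambda^{q+1}=1$, the map
\[
v_1\mapsto\lambda v_2,\qquad v_2\mapsto\lambda^{-1}v_1,\qquad v_3\mapsto-v_3,\qquad v_i\mapsto v_i\quad(i>3)
\]
lies in $S$ and acts as $-1$ on $L_\lambda=\langle v_1-\lambda v_2,v_3\rangle$. If $G$ is binary, Lemma~\ref{l: glue} gives a semilinear map $g$ that takes $\langle v_1\rangle$ to $\langle v_2\rangle$ and fixes every non-singular $1$-space of every $L_\lambda$.

The vector $v_1-\lambda v_2+tv_3$ is singular exactly when $t^{q+1}=-2$. So $L_\lambda$ has $q^2-q$ non-singular $1$-spaces if $q$ is odd and $q^2$ if $q$ is even, in either case more than $q+1$. A semilinear map fixing three points of a projective line acts on it, in suitable coordinates, as its field automorphism; if that is non-trivial, at most $q+1$ points are fixed. Hence $g$ is linear and acts as a scalar on each $L_\lambda$. The scalars coincide, because $v_3$ lies in every $L_\lambda$. So $g$ is a scalar on the sum $\langle v_1,v_2,v_3\rangle$ of the $L_\lambda$, although it moves $\langle v_1\rangle$. This is a contradiction.
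\end{proof}

\subsection{Proof of Theorem B}\label{s: proofB}
Let $G$ be binary. The $\mathcal{C}_1$-actions with socle $\Sp_4(2)'\cong\Alt(6)$ have degree $15$, so Theorem~A excludes them. By Propositions~\ref{p: L}, \ref{p: P} and~\ref{p: N}, we are left with $\SL_2(q)$ on the $q+1$ points of the projective line, where $q\ge4$, and $\SU_3(q)$ on its $q^3+1$ singular $1$-spaces. Both actions are $2$-transitive, so $G=\Sym(\Omega)$ by Lemma~\ref{l: 2trans}, and $|S|\ge|\Omega|!/2$. However $|\SU_3(q)|<q^8<(q^3+1)!/2$, and $|\SL_2(q)|=q^3-q<(q+1)!/2$ for $q\ge5$. Hence $S=\SL_2(4)$, $|\Omega|=5$, $G\cong\Sym(5)$ and $M\cong\Sym(4)$.\qed

\end{document}
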